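# Constant-Weight Large Alphabet Time-bin MDI-QKD at the Linear-Optics Limit

Claude

*Autonomous unpublished manuscript*

**Abstract:** We present a time-bin measurement-device-independent quantum key distribution (MDI-QKD) protocol whose alphabet consists of constant-weight patterns on a block of $n$ detector clicks. It uses weak coherent pulses, one beam splitter and two threshold detectors, and it needs no shared phase reference. We prove composable security against general attacks using only two-bin interference tests. With weak pulses the protocol yields $g(n)=2^{-n}\sum_k\binom nk\log_2\binom nk$ secret bits per block, which approaches one bit per click. We prove that this is optimal for coherent-state sources and a passive linear-optical relay without a phase reference. Mode pairing yields 1/4 bit per click, and active pairing at most 1/2. At high loss, blocks of eight clicks give 1.89 times the rate of optimized mode pairing and 1.24 times that of active pairing. The upper bound also shows that a recently claimed yield of $\log_2 d$ bits per coincidence cannot be secret. All quoted rates are analytic and asymptotic.

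## I. Introduction

Quantum key distribution offers secrecy that does not depend on computational assumptions [1], but real detectors can be manipulated by an eavesdropper [2]. MDI-QKD closes this loophole by placing the detectors at an untrusted relay, Charlie [3]. The price is a low key rate, because a key bit normally requires a coincidence between photons from Alice and Bob.

Enlarging the time-bin alphabet is a natural remedy. Dellantonio et al. showed that $d$ time bins improve the rate by a factor $2(d-1)/d$, with one bit per coincidence [4]. Agasthilingam, Natarajan and Raghunathan recently implemented such an encoding [5]. They credit each coincidence with $\log_2 d$ bits, obtain the scaling $\frac{2(d-1)}{d}\log_2 d$, and leave an unconditional security proof open. The extra factor is not secret, however. Once Charlie has announced the bins $i$ and $j$ of an error-free coincidence, everyone knows that Alice's symbol is $i$ or $j$.

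To our knowledge, the best rates without a shared phase reference come from mode pairing, also called asynchronous MDI-QKD, in which clicks are paired after the announcement [6,7]. It has been refined by filtering decoy clicks [8,9] and by actively matching a sent pulse with a vacuum [7,10]. All these schemes extract at most one bit from two clicks. Twin-field protocols extract key from single clicks, but they stabilize or track the optical phase between the users [11–14].

In this work, we place the large alphabet on the clicks. A symbol records which of $n$ announced clicks were caused by Alice, and the announcement does not reveal this. We prove three results.

1. Without a phase reference, $n$ photons at a linear-optical relay give at most $g(n)$ secret bits on average (Theorem 1).
2. Our protocol is secure against general attacks (Theorem 2). No measurement in a high-dimensional conjugate basis is needed.
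3. The protocol attains $g(n)$ with weak pulses, and it exceeds both pairing rates at high loss (Theorem 3).

Several ingredients are borrowed. The pulses and two-bin tests are those of mode pairing [6], and the single-photon qubit is that of sending-or-not-sending QKD [12]. Weight measurements are familiar from entanglement concentration and purification [15–17], and bisection from error reconciliation [18]. Two-body correlators have been used to detect Dicke states [19] and to certify conference keys from them [20]. Our upper bound refines Calsamiglia's Schmidt-rank argument [21]. The new elements are the protocol, its security proof and the matching limit.

## II. Theoretical Modeling

Logarithms are to base 2, and $h$ is the binary entropy. We assume exact intensities, independent uniformly random pulse phases and an authenticated classical channel. The protocol is given in Table 1.

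*Table 1: The constant-weight MDI-QKD protocol*

1. **State preparation:** In every time bin, each user independently sends a coherent pulse with a random phase and intensity $0$, $\nu$ or $\mu$, where $0<\nu<\mu$. The three probabilities $p_0,p_\nu,p_\mu$ are positive.
2. **Measurement:** Charlie announces the bins in which exactly one detector clicked, together with that detector $c_i\in\{0,1\}$. A fixed rule, depending only on this announcement, selects $B$ disjoint blocks of clicked bins. Blocks have bounded size and may be empty.
3. **Parameter estimation:** A public coin makes each block a test block with probability $p_T$. The intensities and phases $s$ of each test block are disclosed and given a score $T(s)$, constructed in Section II.D. The users abort if the total score is below a preset value $T_0$.
4. **Weight sifting:** In the remaining key blocks, bins in which either user chose $\nu$ are announced and deleted. Alice sets $a_i=1$ for intensity $\mu$ and $a_i=0$ for vacuum, and Bob sets $b_i$ likewise. Starting with $G$ equal to the remaining block, they proceed as follows.
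   - If $|G|\le1$, they discard $G$.
   - Otherwise they announce $w_A=\sum_{i\in G}a_i$ and $w_B=\sum_{i\in G}b_i$. If $w_A+w_B=|G|$, they accept $G$ as a *group*.
   - If the equality fails, they split $G$ into halves of sizes $\lfloor|G|/2\rfloor$ and $\lceil|G|/2\rceil$ and repeat on each.
5. **Key distillation:** The raw keys are $a_i$ and $1-b_i$ on the groups. Alice sends at most $r$ bits for error correction and a two-universal verification hash of $v$ bits. If verification succeeds, both apply two-universal hashing to obtain $\ell$ bits.

A group carries one symbol from an alphabet of size $\binom{|G|}{w_A}$. Blocks of two clicks reproduce mode pairing.

### A. Limit Imposed by Linear Optics

A *frame* is a set of time bins over which the phase between the two arms is constant. Having no phase reference means that this phase is uniformly random and independent from frame to frame. Define

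$$g(n)=2^{-n}\sum_{k=0}^n\binom nk\log\binom nk .\tag{1}$$

This is $n$ minus the entropy of the symmetric binomial distribution, so $g(n)=n-\frac12\log(\pi e n/2)+o(1)$.

**Theorem 1.** *Let Alice and Bob send multimode coherent states through lossy channels without a phase reference. The amplitudes may be arbitrary functions of independent private data $X$ and $Y$. Let honest Charlie pass each frame through a passive lossless network with vacuum ancillas, count photons at all outputs, and derive his announcement from the counts. He may reconfigure the network according to earlier counts. Let $n_f$ be the number of photons in frame $f$.*

*Suppose that, after arbitrary public discussion, the users obtain $\ell$-bit keys within distance $\varepsilon\le1/2$ of ideal keys, for every attack that reproduces the honest statistics. Then*

$$(1-2\varepsilon)\ell\le\sum_f\mathbb E\,g(n_f)+2h(\varepsilon).\tag{2}$$

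Threshold detection, dark counts and dead time are classical processing of the counts, so they are covered. A common detector efficiency is part of the channel loss.

*Proof.* In each frame, Eve nondestructively measures the number $k_f$ of photons arriving from Alice and then runs the honest relay. This measurement has the same effect as the random phase, so the statistics are unchanged. Let $R$ contain all counts and all $k_f$, and let $C$ be the public discussion.

Public discussion and local processing cannot increase conditional mutual information [22]. Together with Fano's inequality and the continuity of conditional entropy, this gives, for the keys $K_A,K_B$,

$$(1-2\varepsilon)\ell-2h(\varepsilon)\le I(K_A;K_B|C,R)\le I(X;Y|R).$$

Fix $R$, which also fixes the network. Consider one frame with arriving amplitude vectors $\alpha(x)$ and $\beta(y)$. Let $u_j(x)+v_j(y)$ be the amplitude of the output mode in which the $j$-th photon was counted. Up to a constant, the probability amplitude of the frame's record is

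$$e^{-(\|\alpha\|^2+\|\beta\|^2)/2}\sum_{S\subseteq\{1,\dots,n\},\,|S|=k}\ \prod_{j\in S}u_j(x)\prod_{j\notin S}v_j(y).$$

This is a sum of $\binom nk$ products of a function of $x$ and a function of $y$. Hence $P(x,y|R)=|\psi(x,y)|^2$ for a bipartite unit vector $\psi$ of Schmidt rank at most $\prod_f\binom{n_f}{k_f}$. Holevo's bound then gives

$$I(X;Y|R)\le\sum_f\mathbb E\log\binom{n_f}{k_f}.$$

Given $x$ and $y$, the photon numbers arriving from the two users are independent Poisson variables. Given also $n_f=n$, the variable $k_f$ is therefore binomial with some parameter $\theta$. The sequence $\log\binom nk$ is concave and symmetric in $k$, so its binomial average is concave and symmetric in $\theta$. The maximum is at $\theta=1/2$ and equals $g(n)$. ∎

In particular, a two-photon frame contributes at most one bit, whatever the number of bins. The key formula of Ref. [5] therefore does not certify the rates reported there for $d>2$. More than one bit per frame requires more than two photons.

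### B. Secrecy of a Group

The phases in a key block stay private, so its pulses are Poisson mixtures $\rho_0,\rho_\nu,\rho_\mu$ of number states. Following the tagging method [23,12], call a bin *untagged* if its intensities are $(\mu,0)$ or $(0,\mu)$ and exactly one photon was emitted. The two cases are equally likely. An untagged bin can thus be prepared as

$$\frac{|1\rangle_Q|1,0\rangle+|0\rangle_Q|0,1\rangle}{\sqrt2},\tag{3}$$

where measuring the virtual qubit $Q$ gives $a_i=1-b_i$.

The *label* of a bin states whether it is untagged and, if it is not, gives its two intensities. An untagged bin always adds one to $w_A+w_B$. The labels alone therefore determine the groups.

Consider a group with $m$ untagged qubits. Let $s_{ij}$ project onto $(|10\rangle-(-1)^{c_i+c_j}|01\rangle)/\sqrt2$, and set $D=\sum_{i<j}s_{ij}$. Let $\hat k$ be the Hamming weight operator of the qubits, and let $d_j=\binom mj-\binom m{j-1}$. For any preset $\lambda_m\ge0$, define

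$$\Phi(m,k)=\log\binom mk-\log\sum_{j=0}^{\min(k,m-k)}d_j\,2^{-\lambda_mj(m+1-j)/2},\tag{4}$$

$$W_G=\Phi(m,\hat k)-\lambda_mD.\tag{5}$$

The first term of Eq. (4) measures the alphabet size. The operator $D$ counts two-bin phase errors.

**Lemma 1.** *$D$ commutes with $\hat k$, $\Phi\ge0$, and $\langle z|2^{W_G}|z\rangle=1$ for every $z\in\{0,1\}^m$.*

*Proof.* Conjugation by a diagonal unitary removes the signs $c_i$ without changing diagonal matrix elements. Each $s_{ij}$ is then the singlet projector $\frac14-\mathbf S_i\cdot\mathbf S_j$. In terms of the total spin $J$,

$$D=\tfrac12\left[\tfrac m2\left(\tfrac m2+1\right)-J(J+1)\right].$$

So $D$ commutes with $\hat k$ and equals $j(m+1-j)/2$ when $J=m/2-j$. In the sector of weight $k$, this spin occurs with multiplicity $d_j$ for $0\le j\le\min(k,m-k)$.

By permutation symmetry, all diagonal elements of $2^{-\lambda_mD}$ in that sector are equal. Each is the sector trace divided by $\binom mk$, which is $2^{-\Phi(m,k)}$. This number is at most one because $D\ge0$. ∎

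### C. Security Against General Attacks

Let $W$ be the sum of $W_G$ over the groups of a block. Let $\Psi_L$ be the state of the block's qubits and pulses given its labels $L$, which have prior probability $P(L)$. Define the operator

$$\mathcal W=\sum_LP(L)\,\mathrm{Tr}_Q[W\Psi_L]$$

on the pulses. Let $\rho_s$ be the state emitted with settings $s$. Call a bounded score *admissible* if, for every block size and click pattern,

$$p_T\,\mathbb E_s[T(s)\rho_s]\le(1-p_T)\,\mathcal W.\tag{6}$$

This condition involves only the sources.

**Theorem 2.** *Let $T$ be admissible. Let $\Lambda$ be the length of an interval containing zero, all values of $T$ and all eigenvalues of $-W$. With $v=\lceil\log(1/\varepsilon)\rceil$, the protocol is $\varepsilon$-correct and $3\varepsilon$-secret against general attacks whenever*

$$\ell\le T_0-\Lambda\sqrt{B\ln(1/\varepsilon)}-r-v-2\log\frac1{2\varepsilon}.\tag{7}$$

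*Proof.* Correctness follows from the verification hash. We prove secrecy in three steps.

*Step 1: the scores bound $W$.* An attack is a family of completely positive maps $\mathcal E_c$ acting on all pulses. They are indexed by the announcement $c$ and have POVM elements $M_c$. For fixed $c$ and fixed test coins, the final state is obtained by applying $\mathcal E_c$ to the source state. We may therefore use Eq. (3) in the key blocks, even though these blocks are selected after the announcement.

Imagine measuring $W$ on every key block. Set $V_b=T$ if block $b$ is tested and $V_b=-W$ otherwise. An outcome $o$ of the block consists of its coin and either its settings or its labels and eigenvalue. Each outcome corresponds to a positive operator $\sigma_b(o)$ on the block's pulses, and these operators sum to the average emitted state. By Eq. (6),

$$\sum_oV_b(o)\,\sigma_b(o)\le0,$$

where sums over phases are integrals.

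The joint probability of $c,o_1,\dots,o_b$ is $\mathrm{Tr}[M_c(\sigma_1(o_1)\otimes\cdots\otimes\sigma_b(o_b)\otimes\tau)]$, where $\tau$ is the average state of all other pulses. Given $c$ and the earlier outcomes, the probability of $o_b$ is thus proportional to $\mathrm{Tr}[M\sigma_b(o_b)]$ for some $M\ge0$. The conditional mean of $V_b$ is therefore at most zero.

The Azuma–Hoeffding inequality [24] gives

$$\Pr\Big[\sum_bV_b\ge\delta\Big]\le e^{-2\delta^2/(B\Lambda^2)}=\varepsilon^2,\qquad\delta=\Lambda\sqrt{B\ln(1/\varepsilon)}.$$

Write $W_{\rm tot}$ for the sum of $W$ over key blocks, and put $w=T_0-\delta$. The probability that the test passes while $W_{\rm tot}\le w$ is at most $\varepsilon^2$.

*Step 2: large $W_{\rm tot}$ limits Eve's guess.* We use a subspace argument in the style of Ref. [25]. Give Eve all labels, the weight $k$ of each group, and the bits of untagged bins outside the groups. These data determine every announcement made during sifting. The measurements that produce them commute with $W_{\rm tot}$.

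Let $\sigma$ be the resulting subnormalized state in which the test passes. For each classical record, let $\Pi$ project onto $W_{\rm tot}>w$, and put $\sigma'=\Pi\sigma\Pi$. Step 1 gives $\mathrm{Tr}[(1-\Pi)\sigma]\le\varepsilon^2$. The gentle measurement lemma [26] then gives $\frac12\|\sigma-\sigma'\|_1\le\varepsilon$.

Let $z$ be the string of untagged raw key bits. Since $\Pi\le2^{W_{\rm tot}-w}$, Lemma 1 implies $\langle z|\Pi|z\rangle\le2^{-w}$. Write $\Pi|z\rangle=\sqrt{\langle z|\Pi|z\rangle}\,|\phi_z\rangle$ with $|\phi_z\rangle$ a unit vector. As operators on Eve's system,

$$\langle z|\sigma'|z\rangle=\langle z|\Pi|z\rangle\,\langle\phi_z|\sigma'|\phi_z\rangle\le2^{-w}\,\mathrm{Tr}_Q\,\sigma'.$$

Thus Eve guesses the raw key with probability at most $2^{-w}$ in the state $\sigma'$.

*Step 3: privacy amplification.* Error correction and verification multiply this probability by at most $2^{r+v}$. Restricting to successful verification cannot increase it. By the leftover hash lemma [27], a guessing probability of at most $2^{-H}$ leaves the hashed key within trace distance $\frac12 2^{(\ell-H)/2}$ of ideal. Equation (7) makes this at most $\varepsilon$. Replacing $\sigma'$ by $\sigma$ in the real and ideal states adds at most $2\varepsilon$. ∎

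### D. Decoy-State Estimation

**Lemma 2.** *There are admissible scores for which the difference between the two sides of Eq. (6) tends to zero in trace norm as $\nu\to0$ and a phase-window width $\Delta\to0$.*

*Proof.* Call an operator *accessible* if it equals $\mathbb E_s[f(s)\rho_s]$ for a bounded real function $f$. Accessible operators form a real vector space containing $\rho_0,\rho_\nu,\rho_\mu$. Since pulses are prepared independently, tensor products of accessible operators on disjoint pulses are accessible. It suffices to find accessible lower bounds on $\mathcal W$ whose error vanishes.

Expand $\Phi$ in the computational basis and $D$ into pairs. By Eq. (3), $\mathcal W$ becomes a finite linear combination of tensor products of the positive operators

$$\rho_0,\quad\rho_\nu,\quad\rho_\mu,\quad|1\rangle\langle1|,\quad\rho_\mu-\mu e^{-\mu}|1\rangle\langle1|,\quad S_{ij}.$$

Here $S_{ij}$ projects onto $(|ij\rangle-(-1)^{c_i+c_j}|ji\rangle)/\sqrt2$, and $|ij\rangle$ has Alice's photon in bin $i$ and Bob's in bin $j$. Terms containing $S_{ij}$ have nonpositive coefficients, so this factor needs only an upper bound.

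*Single photons.* The vacuum and weak decoy bounds [28] hold as operator inequalities:

$$\frac{\mu^2(e^\nu\rho_\nu-\rho_0)-\nu^2(e^\mu\rho_\mu-\rho_0)}{\mu\nu(\mu-\nu)}\le|1\rangle\langle1|\le\frac{e^\nu\rho_\nu-\rho_0}{\nu}.\tag{8}$$

For $l\ge2$, the coefficient of $|l\rangle\langle l|$ is $-\mu\nu(\mu^{l-2}-\nu^{l-2})/[(\mu-\nu)\,l!]$ on the left and $\nu^{l-1}/l!$ on the right. Both errors are $O(\nu)$ in trace norm. Equation (8) also bounds $\rho_\mu-\mu e^{-\mu}|1\rangle\langle1|$ on both sides.

*Products.* If $X_i\ge0$ and $L_i\le X_i\le U_i$, a telescoping sum gives

$$\bigotimes_iU_i-\sum_i(U_i-L_i)\otimes\bigotimes_{j\ne i}U_j\ \le\ \bigotimes_iX_i\ \le\ \bigotimes_iU_i.\tag{9}$$

*Phase errors.* Let $\rho^\varphi$ be the state of one user's pulses in bins $i,j$, with intensities $\nu$ and phase difference $\varphi$, averaged over their common phase. Then

$$A(\varphi)=\frac{e^{2\nu}\rho^\varphi-\rho_0\otimes\rho_0}{2\nu}$$

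is the projector onto $(|i\rangle+e^{\mathrm i\varphi}|j\rangle)/\sqrt2$ plus a positive operator of trace $O(\nu)$.

Average Alice's $A(\varphi)$ tensored with Bob's $A(\varphi')$, taking $\varphi$ uniform and $\varphi'-\varphi-\pi(1+c_i+c_j)$ uniform on $[-\Delta,\Delta]$. The result $\bar A$ is accessible. With $\kappa=\sin\Delta/\Delta$, direct expansion gives

$$4\bar A=(1+\kappa)S_{ij}+(1-\kappa)S'_{ij}+|ii\rangle\langle ii|+|jj\rangle\langle jj|+E.$$

Here $S'_{ij}$ is the projector with the opposite relative sign, and $E\ge0$ has trace $O(\nu)$. Equations (8) and (9) supply accessible lower bounds $L_{ii}$ and $L_{jj}$ on $|ii\rangle\langle ii|$ and $|jj\rangle\langle jj|$. Hence

$$S_{ij}\le\frac{4\bar A-L_{ii}-L_{jj}}{1+\kappa},\tag{10}$$

with error $O(\nu+\Delta^2)$.

Finally, use the lower bound of Eq. (9) for each term of $\mathcal W$ with a positive coefficient, and the upper bound for each term with a negative coefficient. This produces an accessible operator $\mathbb E_s[f(s)\rho_s]\le\mathcal W$ with vanishing error. The score is $T=(1-p_T)f/p_T$. ∎

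For independent, identically distributed frames, set $T_0$ just below the expected total score. Let the number of frames grow, then let $\nu,\Delta\to0$, and finally let $p_T,p_\nu\to0$. Theorem 2 and Lemma 2 show that the key per block tends to $\mathbb E[W]$ minus the error-correction cost.

## III. Implementation and Key Rates

### A. Transmitter and Measurement Nodes

Each transmitter needs a laser and intensity and phase modulators. Charlie needs a balanced beam splitter and two threshold detectors. The phase between the arms may be unknown, but it must remain steady across a block. Mode pairing imposes the same requirement across a pair.

We evaluate the rates in the loss-only model, with blocks contained in frames. Each arm has transmittance $t$, including detector efficiency. We write $q=p_\mu$ and $1-q=p_0$. The probabilities of exactly one click when one or both users send are, respectively,

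$$Q_1=2(e^{-\mu t/2}-e^{-\mu t}),\qquad Q_2=2\big(e^{-\mu t}I_0(\mu t)-e^{-2\mu t}\big),$$

where $I_0$ is the modified Bessel function. Call a click *clean* if exactly one user sent a pulse. The click probability $P$, the clean fraction $\omega$, and the untagged fraction $\chi$ of clean clicks are

$$P=2q(1-q)Q_1+q^2Q_2,\qquad\omega=\frac{2q(1-q)Q_1}{P},\qquad\chi=\frac{\mu e^{-\mu}t}{Q_1}.$$

### B. Secret Key Rates

Define $\Gamma_n=\sum_m\binom nm\chi^m(1-\chi)^{n-m}g(m)$.

**Theorem 3.** *In the loss-only model, a block of $n$ clicks asymptotically yields $Y_n$ secret bits. Here $Y_0=Y_1=0$ and, with $n'=\lfloor n/2\rfloor$ and $n''=\lceil n/2\rceil$,*

$$Y_n=Y_{n'}+Y_{n''}+\omega^n(\Gamma_n-\Gamma_{n'}-\Gamma_{n''}).\tag{11}$$

*The last term is strictly positive for every $n\ge2$. Moreover, $Y_n\to g(n)$ as $q,\mu\to0$, and the bound of Theorem 1 is asymptotically attained for Poisson photon arrivals of any mean.*

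*Proof.* No click occurs when both users send vacuum. A set of at least two bins therefore passes the weight test exactly when all its clicks are clean. The raw keys then agree, so there is no error-correction cost.

For arm phase $\theta$, each clicked untagged qubit is in the state $(e^{\mathrm i\theta}|1\rangle+(-1)^{c_i}|0\rangle)/\sqrt2$. Every $s_{ij}$ annihilates the product of these states, and their bits are uniform. As $\lambda_m\to\infty$, we have $\Phi(m,k)\to\log\binom mk$ and hence $\mathbb E[W_G]\to g(m)$. A clean set of $n$ clicks thus yields $\Gamma_n$.

Compare the procedure on a block with the procedure run separately on its halves. They differ only when the whole block is clean, which has probability $\omega^n$. In that case they yield $\Gamma_n$ and $\Gamma_{n'}+\Gamma_{n''}$, respectively. This proves Eq. (11).

Positivity follows from $\binom{m+m'}{k+k'}\ge\binom mk\binom{m'}{k'}$. The inequality is strict for $m=m'=1$ and $k\ne k'$, an event of positive probability.

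As $q,\mu\to0$, both $\omega$ and $\chi$ tend to one, so $Y_n\to g(n)$. Let the frame length $d$ grow at the same time, keeping $2q\mu td=\bar n$ fixed. The number $n$ of arriving photons becomes Poisson with mean $\bar n$, and with probability tending to one they occupy distinct bins. Treat each frame as one block, and let the block size limit grow. The key per frame tends to $\mathbb E\,g(n)$, which matches Eq. (2). ∎

When frames contain many blocks of size $n=2^s$, Eq. (11) gives the rate per time bin

$$R_n=P\sum_{j=1}^s\omega^{2^j}\,\frac{\Gamma_{2^j}-2\Gamma_{2^{j-1}}}{2^j}.\tag{12}$$

The first term, $P\omega^2\chi^2/4$, is the mode-pairing rate. Every further term is a strict improvement, at every loss and every source setting.

### C. Tolerance to Phase Noise

Suppose each untagged qubit suffers an independent phase flip with probability $0<\xi<1/2$. Put $\zeta=\xi(1-\xi)$. Then $\langle s_{ij}\rangle=\zeta$, and

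$$\mathbb E[W_G]=2^{-m}\sum_k\binom mk\Phi(m,k)-\lambda_m\binom m2\zeta.\tag{13}$$

For $m=2$, optimizing $\lambda_2$ gives $\frac12[1-h(2\zeta)]$, the mode-pairing expression. For general $m\ge2$, a suitable $\lambda_m$ gives

$$\mathbb E[W_G]\ge g(m)-m\,h(\xi)-\log(m/2+1).\tag{14}$$

To prove this, let $\gamma(u)=\log[(1-u)/u]/(1-2u)$, which decreases on $(0,1/2)$. Choose $\lambda_m=2\gamma(\xi)/m$. The function $h(u)-\gamma(\xi)u(1-u)$ has derivative $(1-2u)[\gamma(u)-\gamma(\xi)]$, so its maximum on $[0,1/2]$ is at $u=\xi$.

For $u=j/m$ we have $d_j\le2^{mh(u)}$ and $\lambda_mj(m+1-j)/2\ge m\gamma(\xi)u(1-u)$. The sum in Eq. (4) is therefore at most $(m/2+1)\,2^{m[h(\xi)-\gamma(\xi)\zeta]}$. Substituting into Eq. (13), whose last term is $(m-1)\gamma(\xi)\zeta$, proves Eq. (14).

Large groups thus certify $1-h(\xi)$ bits per untagged click, the value obtained with a perfect phase reference [12]. Small groups also gain. At a two-bin phase error rate of $2\zeta=4\%$, Eq. (13) with $m=4$ and $\lambda_4=3$ gives 1.55 bits. The same four clicks give 0.76 bits with fixed pairing and 0.95 bits with active pairing.

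### D. Comparison With Pairing and Large Alphabet MDI-QKD

We give all protocols ideal decoy estimation and a vanishing decoy probability. In this limit the filtering strategies of Refs. [8,9] coincide with mode pairing.

*Key per click.* This is the relevant measure when dead time caps the click rate. Gating both detectors off after each click leaves the yield per click unchanged. With weak pulses, a fixed pair is useful with probability 1/2. Active pairing forms $\min(k,n-k)$ pairs when $k$ of the $n$ clicks come from Alice. Table 2 compares the resulting yields.

*Table 2: Secret bits per click with weak pulses*

| Clicks per frame | Mode pairing | Active pairing | This work (optimal) |
|---|---|---|---|
| 2 | 0.250 | 0.250 | 0.250 |
| 4 | 0.250 | 0.313 | 0.492 |
| 8 | 0.250 | 0.363 | 0.682 |
| $\to\infty$ | 0.250 | 0.500 | 1 |

*Key per time bin.* As $t\to0$, we have $P\simeq2q\mu t$, $\omega\to1-q$ and $\chi\to e^{-\mu}$. Mode pairing gives $\frac12q(1-q)^2\mu e^{-2\mu}t$.

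In active pairing with unlimited range [7,10], Bob chose vacuum in a fraction $(1-q)/2$ of the clicks. Each of these is matched with a click in which he sent a pulse, and that click is clean with probability $(1-q)/(1+q)$. The rate is therefore $q(1-q)^2\mu e^{-2\mu}t/(1+q)$.

For our protocol, take $q=1/4$ and $e^{-\mu}=3/5$. The values of $g(2),\dots,g(8)$ are

$$0.5,\quad1.1887,\quad1.9694,\quad2.8018,\quad3.6666,\quad4.5534,\quad5.4558.$$

They give $\Gamma_2=0.18$, $\Gamma_4=0.8389$ and $\Gamma_8=2.6720$. Equation (12) then yields the last two rows of Table 3.

*Table 3: Secret bits per time bin at high loss*

| Protocol | $q$ | $\mu$ | Rate |
|---|---|---|---|
| Mode pairing as in Ref. [6] | 1/2 | 1/2 | $0.0115\,t$ |
| Mode pairing, optimized | 1/3 | 1/2 | $0.0136\,t$ |
| Active pairing, optimized | $(\sqrt{17}-3)/4$ | 1/2 | $0.0209\,t$ |
| This work, $n=4$ | 1/4 | $\ln(5/3)$ | $0.0226\,t$ |
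| This work, $n=8$ | 1/4 | $\ln(5/3)$ | $0.0258\,t$ |

Blocks of only four clicks already outperform active pairing with unlimited range.

*Key per short frame.* Let $dt\ll1$ and count only coincidences between different detectors, as in Ref. [5]. The encoding used there has single-photon gain $(\mu e^{-\mu}t)^2(d-1)/(2d)$, which is at most $t^2(d-1)/(2e^2d)$. With $q=1/2$ and $\mu=1$, our protocol gives

$$\tfrac12\binom d2P^2Y_2=\frac{d(d-1)\,t^2}{32e^2}$$

bits per frame. This is $d^2/16$ times that maximal gain. For $d\ge8$ it exceeds even the rate obtained by crediting $\log d$ bits to each coincidence. This two-click advantage is inherited from mode pairing, and the gains in Tables 2 and 3 come in addition to it when frames contain more clicks.

## IV. Conclusions

We have determined how much secret key a passive linear-optical relay can extract from coherent light without a phase reference. The optimum is $g(n)$ bits for $n$ arriving photons, and a constant-weight alphabet attains it with standard MDI-QKD components. The resulting yield per click approaches four times that of mode pairing and twice that of active pairing. The protocol also improves on both at high loss, and its security against general attacks follows from two-bin tests.

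Three limitations remain.

- **Finite keys.** Theorem 2 holds for finite keys, but our score has a range $\Lambda$ that grows rapidly with the block size. We claim no finite-size advantage. The numerical comparisons also omit dark counts, although the security proof covers them.
- **Coherence.** Blocks with $n>2$ need coherence across several clicks. The examples of Ref. [7] have about ten clicks per coherence window. The apparatus of Ref. [5], with its 10 µs dead time, would need faster detectors or coherence over several dead times.
- **Rate per time bin.** Optimality is proved per arriving photon, not per time bin. Phase-matching QKD with a stabilized phase reaches about $0.071\,t$ per bin [13], and we do not exceed that rate.
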